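\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Piecewise Schauder estimates without loss]{Piecewise Schauder estimates without loss of regularity for divergence form parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
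We study divergence form parabolic systems whose coefficients jump across finitely many moving interfaces, which may be arbitrarily close or may touch. If the interfaces are $C^{k+1+\mu}$ and the coefficients and data are piecewise $C^{k+\mu}$ in the parabolic sense, we prove that weak solutions are piecewise $C^{k+1+\mu}$, with a bound independent of the distance between the interfaces. This holds for every $k\ge0$ and $\mu\in(0,1)$. The best earlier exponents, even in the elliptic case, were $\mu/(1+\mu)$ for $k=0$ and $\min\{\mu,1/2\}$ for $k\geq 1$. The result extends to the Dini and Zygmund scales, and we prove a Lipschitz estimate for interfaces that are only Dini flat in space and time. Examples show that the exponent, the Dini condition, and the dependence on the number of interfaces are all necessary. We also treat transmission and boundary value problems.
\end{abstract}

\maketitle

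\section{Introduction}

This paper deals with the regularity of solutions to parabolic systems that model a composite medium. The coefficients are regular in each of finitely many subdomains and jump across the interfaces, which may move in time. Since neighbouring interfaces can be very close, one looks for estimates that do not depend on the distance between them.

When the interfaces are well separated, each can be flattened, and Schauder estimates hold with no loss of regularity; see, for instance, \cite{XB}. The known estimates that are uniform in the distance all lose something. Consider elliptic problems with $C^{1,\mu}$ interfaces and piecewise $C^\delta$ coefficients. Li and Vogelius \cite{LV} proved uniform piecewise $C^{1,\delta'}$ estimates for scalar equations, with $\delta'\le\delta$ and $\delta'\le\frac{\mu}{d(1+\mu)}$. Li and Nirenberg \cite{LN} treated systems and reached $\frac{\mu}{2(1+\mu)}$, and Dong and Xu \cite{DX1} reached $\frac{\mu}{1+\mu}$. These works compare the medium with a flat laminate, for which regularity goes back to \cite{CKVC}; see also \cite{D}.

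Parabolic systems with stationary interfaces were studied in \cite{LL}. Dong and Xu \cite{DX2} allowed interfaces that are $C^{\gamma_0}$ in time, $\gamma_0>1/2$. They proved a gradient bound for $C^{1,\mathrm{Dini}}$ interfaces and coefficients of piecewise Dini mean oscillation. In the H\"older case they obtained the exponent
\begin{equation}\label{old}
\delta'=\min\Big\{\delta,\ \frac{\mu}{1+\mu},\ 2\gamma_0-1\Big\}.
\end{equation}
Systems of higher order are considered in \cite{DLX}.

Uniform estimates of higher derivatives, asked for in \cite{LV,LN}, were obtained by Kim \cite{Kim} and by Dong and Xu \cite{DX3}. Kim proved piecewise $C^{k+1,\mu}$ estimates for elliptic systems when $\mu\le1/4$. Dong and Xu considered parabolic systems with stationary $C^{k+1,\mu}$ interfaces and piecewise $C^{k+\delta}$ coefficients, where $k\ge1$ and $\delta>1/2$, and obtained the exponent $\min\{\mu,1/2\}$. To our knowledge, \cite{DX1,DX2,DX3,Kim} contain the best uniform estimates available.

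We show that no loss occurs. Theorem \ref{thmS} gives the full Schauder estimate at every order, for moving interfaces, in a scale that contains the H\"older, Dini and Zygmund classes. In particular, $\mu/(1+\mu)$ in \eqref{old} can be replaced by $\mu$, and the exponent of \cite{DX3} becomes $\min\{\delta,\mu\}$ with no lower bound on $\delta$. This is new even for scalar elliptic equations with piecewise constant coefficients. Theorem \ref{thmL} extends the gradient bound of \cite{DX2} by replacing $C^{\gamma_0}$ regularity in time with a Dini condition, which turns out to be sharp.

The earlier loss has a geometric origin. Two $C^{1,\mu}$ graphs that do not cross and are at distance $r$ can make an angle of order $r^{\mu/(1+\mu)}$. This angle enters the error when both are replaced by parallel planes. We instead approximate each interface by its own polynomial graph, and the solution by one polynomial in each subdomain. We measure both the distance from the solution to these polynomials and their failure to satisfy the equation and the transmission conditions. A laminate is used only to improve the approximation from one scale to the next. The angle then multiplies a quantity that is already small, and it suffices that the angle tends to zero.

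The iteration is in the tradition of Campanato \cite{Ca} and Caffarelli \cite{Caf}. The use of tangential derivatives and the conormal flux for laminates comes from \cite{CKVC,LN,D}. Treating $L_1$ errors by duality follows \cite{DK,DX2}, although we need no weak type estimate.

The main results are stated in Section \ref{sec2}, and Section \ref{sec3} collects auxiliary estimates. Theorems \ref{thmL} and \ref{thmS} are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} contains the examples, and Section \ref{sec7} the applications.

\section{Problem formulation and main results}\label{sec2}

\subsection{Problem formulation}
Let $d\ge2$. We write $z=(t,x)=(t,x',x^d)$, $z'=(t,x')$, $|z|_p=\max\{|t|^{1/2},|x|\}$, $Q_r(z_0)=\{z:|z-z_0|_p<r\}$ and $Q_r=Q_r(0)$. We consider the system
\begin{equation}\label{sys}
\cP u:=-u_t+D_\alpha(A^{\alpha\beta}D_\beta u+B^\alpha u)+\hat B^\alpha D_\alpha u+Cu=\Div g+f
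\end{equation}
for an $\bR^n$-valued function $u$. The coefficients are $n\times n$ matrices bounded by a constant $K$, and for some $\nu>0$,
\begin{equation}\label{ell}
A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge\nu|\xi|^2\qquad\text{for all }\xi\in\bR^{n\times d}.
\end{equation}
A weak solution is a distributional solution with $u,Du\in L_2$.

As in \cite{DX2}, we work in the local setting where the interfaces are graphs
\[
\Gamma_j=\{x^d=h_j(z')\},\qquad h_1\le h_2\le\dots\le h_m .
\]
Equality is allowed, so any number of interfaces may touch. The $h_j$ are defined for all $z'$, which can be arranged by multiplying them by one cut-off function. With $h_0=-\infty$ and $h_{m+1}=\infty$, the subdomains are
\[
\cQ_j=\{h_j(z')<x^d<h_{j+1}(z')\},\qquad j=0,\dots,m.
\]

A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,1]$ such that $\omega(1)=1$ and $r^{-\gamma}\omega(r)$ is nonincreasing for some $\gamma\in(0,1)$. Thus $\omega(r)\ge r^\gamma$. It is a \emph{Dini modulus} if
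\[
\omega^*(r):=\int_0^r\frac{\omega(s)}s\,ds<\infty .
\]
Every increasing Dini function $\omega_1$ is bounded by a multiple of a Dini modulus, namely by $\sup_{r\le s\le1}(r/s)^\gamma\omega_1(s)$.

For $\partial^\sigma=\partial_t^{\sigma_0}D_1^{\sigma_1}\cdots D_d^{\sigma_d}$ put $|\sigma|=2\sigma_0+\sigma_1+\dots+\sigma_d$. Let $\bP_l$ be the space of polynomials of degree at most $l$, with $t$ counted twice, and let $\bP_{-1}=\{0\}$. For $l\ge0$, the space $\cC^{l,\omega}$ consists of the functions on $\bR^{d+1}$ for which $\|\phi\|_{l,\omega}=\|\phi\|_{L_\infty}+[\phi]_{l,\omega}$ is finite, where
\[
[\phi]_{l,\omega}=\sup_{z_0,\ r\le1}\ \frac1{r^l\omega(r)}\inf_{p\in\bP_l}\fint_{Q_r(z_0)}|\phi-p| .
\]
We use the same definition for functions of $z'$, and set $\cC^{-1,\omega}=L_\infty$. By Campanato's characterization \cite{Ca}, if $\omega(r)=r^\mu$ then $\cC^{l,\omega}$ is the parabolic H\"older space $C^{(l+\mu)/2,l+\mu}$. We abbreviate this space to $C^{l+\mu}$, with norm $|\cdot|_{l+\mu}$, and set $C^{-1+\mu}=L_\infty$.

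Piecewise mean oscillation is measured as in \cite{DX2}, with constants $c_j$:
\[
[\phi]^{\rm pw}_\omega=\sup_{Q_r(z_0)\subset Q_1}\ \frac1{\omega(r)}\inf_{c_0,\dots,c_m}\fint_{Q_r(z_0)}\Big|\phi-\sum_jc_j1_{\cQ_j}\Big| .
\]

Throughout, $N$ denotes a constant depending only on $n,d,m,k,\nu,K$ and $\omega$, and $N_\theta$ may also depend on $\theta$. No constant depends on the distance between the interfaces.

\subsection{Main results}

\begin{theorem}\label{thmL}
Let $\omega$ be a Dini modulus. Assume that $[A]^{\rm pw}_\omega,[B]^{\rm pw}_\omega\le K$ and
\begin{equation}\label{flat}
|h_j(z')-h_j(z_1')|\le K|z'-z_1'|_p,\qquad [h_j]_{1,\omega}\le K,\qquad j=1,\dots,m.
\end{equation}
Then every weak solution of \eqref{sys} in $Q_1$ satisfies
\[
\sup_{Q_{1/2}}|u|+\sup_{z,z_1\in Q_{1/2}}\frac{|u(z)-u(z_1)|}{|z-z_1|_p}
\le N\big(\|u\|_{L_1(Q_1)}+[g]^{\rm pw}_\omega+\|g\|_{L_\infty}+\|f\|_{L_\infty}\big).
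\]
\end{theorem}

Condition \eqref{flat} holds, for example, if $h_j$ is $C^{1,\mathrm{Dini}}$ in $x'$ and has modulus of continuity $|t|^{1/2}\omega(|t|^{1/2})$ in $t$.

For the next result we assume that $A=A_j$ in $\cQ_j$, where $A_j$ is defined on $\bR^{d+1}$ and satisfies \eqref{ell}. The functions $B_j,\hat B_j,C_j,g_j,f_j$ have the same meaning.

\begin{theorem}\label{thmS}
Let $k\ge0$ be an integer and let $\omega$ be a modulus, which is Dini if $k=0$. Assume that for all $j$,
\[
\|h_j\|_{k+1,\omega},\ \|A_j\|_{k,\omega},\ \|B_j\|_{k,\omega},\ \|\hat B_j\|_{k-1,\omega},\ \|C_j\|_{k-1,\omega}\le K.
\]
Let $u$ be a weak solution of \eqref{sys} in $Q_1$. Then there are $u_0,\dots,u_m\in\cC^{k+1,\omega}$ such that $u=u_j$ in $\cQ_j\cap Q_{1/2}$ and
\[
\sum_j\|u_j\|_{k+1,\omega}\le N\Big(\|u\|_{L_1(Q_1)}+\sum_j\big(\|g_j\|_{k,\omega}+\|f_j\|_{k-1,\omega}\big)\Big).
\]
\end{theorem}

Taking $\omega(r)=r^\mu$ gives the H\"older case.

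\begin{corollary}\label{corH}
Let $k\ge0$ and $\mu\in(0,1)$. If $h_j\in C^{k+1+\mu}$, $A_j,B_j\in C^{k+\mu}$ and $\hat B_j,C_j\in C^{k-1+\mu}$, with norms at most $K$, then
\begin{equation}\label{holder}
\sum_j|u_j|_{k+1+\mu}\le N\Big(\|u\|_{L_1(Q_1)}+\sum_j\big(|g_j|_{k+\mu}+|f_j|_{k-1+\mu}\big)\Big).
\end{equation}
\end{corollary}

If $\omega$ is Dini, Theorem \ref{thmS} shows that the derivatives of order $k+1$ have modulus of continuity $N\omega^*$ in each subdomain. The choice $\omega\equiv1$, $k\ge1$, gives the Zygmund classes. For instance, if the interfaces are $C^{1,1}$ in $x'$ and Lipschitz in $t$, and the coefficients and data are piecewise Lipschitz, then $Du$ is piecewise log-Lipschitz.

\begin{remark}
(a) Piecewise H\"older data on $\overline{\cQ_j}$ extend to $\bR^{d+1}$ with comparable norms, and \eqref{ell} is retained by projecting onto the convex set of admissible tensors. Hence, for interfaces that are $C^{1,\mu}$ in $x'$ and $C^{\gamma_0}$ in $t$ and piecewise $C^\delta$ data, $\delta\in(0,1)$, Corollary \ref{corH} gives the exponent $\min\{\delta,\mu,2\gamma_0-1\}$ in place of \eqref{old}. For $k\ge1$ we take extendability as the meaning of piecewise regularity, as \cite{Kim} does for the coefficients.

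(b) The seminorm $[A]^{\rm pw}_\omega$ says little about the oscillation of $A$ along a very thin subdomain. This is why Theorem \ref{thmS} uses the norms of the $A_j$. Under the weaker hypothesis, \cite{DX2} also estimates the oscillation of the tangential derivatives and the flux. We do not revisit that estimate.

(c) A solution in $Q_1\cap\{t<0\}$ can be continued to $t>0$ by solving a Cauchy--Dirichlet problem in a smaller ball. So the estimates also hold up to a terminal time.

(d) Linear elasticity is covered by a well-known device. If $A\xi\cdot\xi\ge\nu|\xi^{\rm sym}|^2$, adding the constant null Lagrangian $\frac\nu2((\operatorname{tr}\xi)^2-\operatorname{tr}\xi^2)$ does not change the system and yields \eqref{ell} with $\nu/2$.
\end{remark}

\section{Preliminaries}\label{sec3}

\subsection{Notation and definitions}
The letter $Q$ stands for a cylinder $Q_r(z_0)$ with $r\le1$, and $\lambda Q=Q_{\lambda r}(z_0)$. We write $|\phi|_Q$ for the essential supremum of $|\phi|$ on $Q$. Functions of $z'$ are regarded as functions of $z$, and $\bP_l'\subset\bP_l$ is the space of polynomials in $z'$. For $p\in\bP_l$, $\lambda\ge1$, and $E\subset Q$ with $|E|\ge c|Q|$, we have
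\begin{equation}\label{poly}
r^{|\sigma|}|\partial^\sigma p|_Q\le N|p|_Q,\qquad |p|_{\lambda Q}\le N\lambda^l|p|_Q,\qquad |p|_Q\le N\fint_E|p|,
\end{equation}
where $N=N(d,l,c)$. These follow from scaling and finite dimensionality.

Let $j_-$ be the number of interfaces lying strictly below $\overline Q$, and $m-j_+$ the number lying strictly above it. The interfaces $\Gamma_j$ with $j_-<j\le j_+$ and the subdomains $\cQ_j$ with $j_-\le j\le j_+$ are called \emph{active} in $Q$. The active interfaces are those that meet $\overline Q$. Whatever is active in a subcylinder of $Q$ is active in $Q$. If $z_0\in\overline{\cQ_j}$, then $\cQ_j$ is active in $Q$.

For $\phi\in\cC^{l,\omega}$, $l\ge0$, fix $\phi_Q\in\bP_l$ with $\fint_Q|\phi-\phi_Q|\le[\phi]_{l,\omega}r^l\omega(r)$. If $\phi$ is a function of $z'$, we take $\phi_Q\in\bP'_l$, depending only on $z_0'$ and $r$. For $l=-1$ put $\phi_Q=0$; then $\fint_Q|\phi-\phi_Q|\le\|\phi\|_{L_\infty}r^{-1}\omega(r)$.

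\begin{lemma}\label{camp}
Let $l\geq0$ and $\phi\in\cC^{l,\omega}$.
\begin{enumerate}
\item[(a)] If $\tilde Q\subset Q$ has radius at least $\theta r$, then $|\phi_Q-\phi_{\tilde Q}|_Q\le N_\theta[\phi]_{l,\omega}r^l\omega(r)$.
\item[(b)] If $l\ge1$ and $r\le1/2$, then $|\phi-\phi_Q|_Q\le N[\phi]_{l,\omega}r^l\omega(r)$.
\item[(c)] $|\phi_Q|_Q\le N\|\phi\|_{l,\omega}$ and $|\partial^\sigma\phi_Q(z_0)|\le N\|\phi\|_{l,\omega}\log(2/r)$ for all $\sigma$.
\item[(d)] $\cC^{l,\omega}\subset C^{l'+\mu}$ for $0\le l'<l$ and $\mu\in(0,1)$. If $l\ge2$, or if $l=1$ and $\omega$ is Dini, then $\phi$ is Lipschitz with respect to $|\cdot|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the first bound in (c) follow from \eqref{poly}. Summing (a) over dyadic cylinders shrinking to a Lebesgue point gives (b). Summing it over growing cylinders gives
\[
|\partial^\sigma\phi_Q(z_0)|\le N\|\phi\|_{l,\omega}\Big(1+\sum_{i\ge0,\ 2^ir\le1}(2^ir)^{l-|\sigma|}\omega(2^ir)\Big),\qquad|\sigma|\le l.
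\]
This proves (c). Discarding the higher order terms of $\phi_Q$ then gives (d).
\end{proof}

\subsection{Some auxiliary estimates}
We first compare the interfaces with parallel planes. The error is not bounded by $\omega(r)$, but it is summable over scales at each fixed center.

\begin{lemma}\label{geom}
Assume \eqref{flat} with a Dini modulus $\omega$, and put $\eps(r)=\omega^*(\sqrt r)^{1/2}$. For each $Q$ with $r\le1/4$ there are $b(Q)\in\bR^{d-1}$ with $|b(Q)|\le N$ and a number $\eta(Q)\in[\omega(r),N\eps(r)]$ with the following properties. For each active interface, the function $\ell_j(x')=h_j(z_0')+b(Q)\cdot(x'-x_0')$ satisfies
\begin{equation}\label{planes}
|h_j-\ell_j|_Q\le Nr\eta(Q).
\end{equation}
Moreover, for $\theta\in(0,1)$,
\begin{equation}\label{summable}
|b(Q)-b(\theta Q)|\le N_\theta\omega(r),\qquad\sum_{i\ge0}\eta(\theta^iQ)\le N_\theta\eps(r).
\end{equation}
\end{lemma}

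\begin{proof}
Let $\delta_j=|h_j(z_0')-x_0^d|$, and let $j_*$ minimize $\delta_j$. Let $b_j(s)$ be the gradient of the affine function $(h_j)_{Q_s(z_0)}$. Set
\[
b(Q)=b_{j_*}(r),\qquad\eta(Q)=\omega(r)+\eps(r)\sum_{j:\ \delta_j\le(K+1)r}(\delta_j/r)^{1/2}.
\]
The bounds on $b$ and $\eta$ and both parts of \eqref{summable} follow from Lemma \ref{camp}(a),(b), from \eqref{flat}, and by summing a geometric series for each $j$.

Let $\Gamma_j$ be active, so that $\delta_j\le(K+1)r$. The function $h_j-h_{j_*}$ does not change sign, and its absolute value at $z_0'$ is at most $2\delta_j$. By Lemma \ref{camp}(b), it is within $Ns\omega(s)$ of an affine function on $Q_s(z_0)$. Hence
\[
|b_j(s)-b_{j_*}(s)|\le2\delta_j/s+N\omega(s),\qquad s\le1/2.
\]
We use this with $s=r$ and with $s=\sqrt r$. Lemma \ref{camp}(a) gives $|b_i(r)-b_i(\sqrt r)|\le N\eps(r)^2$ for every $i$. Therefore
\[
|b_j(r)-b(Q)|\le N\omega(r)+N\min\{\delta_j/r,\eps(r)^2\}\le N\eta(Q).
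\]
Together with Lemma \ref{camp}(b), this proves \eqref{planes}.
\end{proof}

The active planes $x^d=\ell_j(x')$ divide space into slabs $\Omega_j$, $j_-\le j\le j_+$. The first and last are unbounded in $x^d$, and some may be empty. By \eqref{planes},
\begin{equation}\label{slabs}
|(\cQ_j\triangle\Omega_j)\cap Q|\le N\eta(Q)|Q|.
\end{equation}

We use Caccioppoli's inequality in the following standard form, obtained from the energy inequality by the parabolic Sobolev embedding, interpolation and iteration. If $\cP w=\Div F+G$ in $Q$, then
\begin{equation}\label{cacc}
r\Big(\fint_{\frac12Q}|Dw|^2\Big)^{1/2}\le N\fint_Q|w|+N\Big(\fint_Qr^2|F|^2+r^4|G|^2\Big)^{1/2}.
\end{equation}
We say that an operator $\mathcal L$ has \emph{property} (L) in $Q$ if all weak solutions of $\mathcal L\phi=\psi$ in $Q$ satisfy
\[
|\phi|_{\frac12Q}+r|D\phi|_{\frac12Q}\le N\fint_Q|\phi|+Nr^2|\psi|_Q.
\]

\begin{lemma}\label{dual}
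Suppose that the adjoint $\cP^*$ has property {\rm(L)} in $Q$. Let $\cP w=\Div F+G$ in $\frac12Q$, with $F,G\in L_2$. Then there is a weak solution of $\cP\bar w=0$ in $\frac12Q$ with
\[
\fint_{\frac12Q}|w-\bar w|\le N\fint_{\frac12Q}\big(r|F|+r^2|G|\big).
\]
\end{lemma}

\begin{proof}
Rescale to $Q=Q_1$ and extend $F,G$ by zero. Let $v$ solve $\cP v=\Div F+G$ in $Q_1$ with zero initial and lateral data. For $|\psi|\le1$, let $\phi$ solve $\cP^*\phi=\psi$ with zero terminal and lateral data. The energy estimate and (L) give $|\phi|+|D\phi|\le N$ in $Q_{1/2}$. Since $\int v\cdot\psi=\int(G\cdot\phi-F\cdot D\phi)$, we get $\|v\|_{L_1}\le N\||F|+|G|\|_{L_1}$. Take $\bar w=w-v$.
\end{proof}

A \emph{laminate} with slope $b$ is a bounded measurable tensor $\bar A$ that satisfies \eqref{ell} and depends only on $x^d-b\cdot x'$. Put $\bar\cP=-\partial_t+D_\alpha(\bar A^{\alpha\beta}D_\beta)$ and $\mathbf n=(-b,1)$. A Lipschitz function $P(x)$ is \emph{$\bar A$-affine} if
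\[
\xi(P):=\big((D_\alpha P+b_\alpha D_dP)_{\alpha<d},\ \mathbf n_\alpha\bar A^{\alpha\beta}D_\beta P\big)
\]
is constant. Such a function satisfies $\bar\cP P=0$, and every $\xi\in\bR^{n\times d}$ determines one up to an additive constant. Solving for the gradient gives
\begin{equation}\label{T}
DP(x)=\mathcal T(\bar A(x),b)\,\xi(P),
\end{equation}
where $\mathcal T$ is bounded and Lipschitz on bounded sets of slopes and of tensors satisfying \eqref{ell}.

\begin{lemma}\label{lam}
Let $\bar A$ be a laminate with slope $|b|\le L$, let $k\ge0$, and let $\bar\cP w=0$ in $Q$. There is a function $p$ such that
\begin{equation}\label{decay}
|w-p|_{\theta Q}\le N\theta^{k+2}\fint_Q|w|\qquad\text{for }\theta\le\theta_0,
\end{equation}
where $N$ and $\theta_0>0$ may depend on $L$. Moreover:
\begin{enumerate}
\item[(a)] If $k=0$, then $p$ is $\bar A$-affine and $r|\xi(p)|\le N\fint_Q|w|$.
\item[(b)] Suppose that $\bar A$ equals a constant $\bar A_j$ satisfying \eqref{ell} in each slab $\Omega_j$, possibly empty, cut out by planes of slope $b$ within distance $Lr$ of $x_0$. Then $p=P_j$ in $\Omega_j$, where $P_j\in\bP_{k+1}$, $|P_j|_Q\le N\fint_Q|w|$, and $\partial_tP_j=\Div(\bar A_jDP_j)$. On the plane between $\Omega_{j-1}$ and $\Omega_j$, we have $P_j=P_{j-1}$ and $\mathbf n\cdot\bar A_jDP_j=\mathbf n\cdot\bar A_{j-1}DP_{j-1}$.
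\item[(c)] $\bar\cP$ and $\bar\cP^*$ have property {\rm(L)} in every cylinder.
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation, a shear and a dilation, we may assume that $z_0=0$, $b=0$, and that $w$ is a solution in $Q_1$ with $\|w\|_{L_1(Q_1)}\le1$. In this proof $\partial^\sigma$ denotes derivatives in $z'$ only. They commute with $\bar\cP$.

Suppose that $w$ is smooth in $z'$ and let $\zeta$ be a cut-off function. The energy inequality for $w_t$ gives $\|\zeta^2Dw_t\|_{L_2}\le N\|\zeta w_t\|_{L_2}$. Testing the system with $\zeta^2w_t$ then gives $\|\zeta w_t\|_{L_2}\le N\|Dw\|_{L_2(\operatorname{supp}\zeta)}$. After mollification in $z'$, this estimate and \eqref{cacc} bound every $\partial^\sigma w$ and $\partial^\sigma Dw$ in $L_2$ on smaller cylinders.

Put $W=\bar A^{d\beta}D_\beta w$. Then
\begin{equation}\label{ode}
D_dw=(\bar A^{dd})^{-1}\Big(W-\sum_{\beta<d}\bar A^{d\beta}D_\beta w\Big),\qquad
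D_dW=w_t-\sum_{\alpha<d}\bar A^{\alpha\beta}D_\alpha D_\beta w.
\end{equation}
Substituting the first equation into the second, we obtain $D_dV=\cM(x^d)V$ for $V=(w,W)$, where $\cM$ is a differential operator in $z'$. Thus $\partial^\sigma V$ and $D_d\partial^\sigma V$ are in $L_2$ for all $\sigma$. By the Sobolev embedding, every $\partial^\sigma V$ is continuous and bounded in $Q_{1/2}$.

Give $\partial^\sigma w$ the weight $|\sigma|$ and $\partial^\sigma W$ the weight $|\sigma|+1$. By \eqref{ode}, the $x^d$-derivative of a quantity of weight $l$ is a linear combination, with bounded coefficients, of quantities of weight $l+1$. In particular, $\cM$ maps $\bP'_{l+1}\times\bP'_l$ into $\bP'_l\times\bP'_{l-1}$.

Let $V^*=(p,W^*)$ solve $D_dV^*=\cM V^*$ in the finite-dimensional space $\bP'_{k+1}\times\bP'_k$, with $V^*|_{x^d=0}$ equal to the pair of Taylor polynomials of $V|_{x^d=0}$ at $z'=0$. For $V-V^*$, the quantities of weight at most $k+1$ vanish at the origin, and those of higher weight are bounded. By downward induction on $l$, the quantities of weight $l\le k+1$ are bounded by $N|x^d|^{k+2-l}$ on the line $z'=0$. Taylor's formula in $z'$ now gives $|w-p|\le N|z|_p^{k+2}$ near the origin, which is \eqref{decay}.

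If $k=0$, the quantities of weight two vanish for $V^*$. Hence $p_t=0$ and $D_{x'}p,W^*$ are constant, which proves (a).

For (b), let $\cM_j$ be the operator associated with $\bar A_j$, and let $x^d=c_j$ be a boundary plane of $\Omega_j$ (take $c_j=0$ if there are no planes). Let $P_j$ be the first component of $e^{(x^d-c_j)\cM_j}V^*|_{x^d=c_j}$. Since $\cM_j$ lowers degrees, $P_j\in\bP_{k+1}$. By \eqref{ode}, $P_j$ solves the system with coefficients $\bar A_j$, and the second component is its flux. This pair equals $V^*$ in the slab and on its boundary planes, which gives (b).

For (c), by time reversal and scaling it suffices to consider $\bar\cP\phi=\psi$ in $Q_1$ with $\|\phi\|_{L_1}+|\psi|_{Q_1}\le1$. Fix $z_1\in Q_{3/4}$ and $s\le1/4$. For $\bar A$-affine $P$, let $E(s,P)=s^{-1}\fint_{Q_s(z_1)}|\phi-P|$. The solution of $\bar\cP v=\psi$ in $Q_s(z_1)$ with zero initial and lateral data satisfies $\fint|v|\le Ns^2$. Apply (a) to $\phi-P-v$, with a fixed small $\theta$. This gives an $\bar A$-affine $P^+$ with
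\[
E(\theta s,P^+)\le\tfrac12E(s,P)+Ns,\qquad|\xi(P^+)-\xi(P)|\le N\big(E(s,P)+s\big).
\]
Iterating from $P=0$, we find that the $E$'s are summable and the $\xi$'s bounded. Hence $\inf_c\fint_{Q_s(z_1)}|\phi-c|\le Ns$, and Campanato's criterion gives (L).
\end{proof}

\section{Proof of Theorem \ref{thmL}}\label{sec4}

\subsection{Simplified problem}\label{simple}
By linearity, assume that the expression in parentheses in Theorem \ref{thmL} is at most $1$. Then $(u,1)$ solves a homogeneous system with $n+1$ unknowns. The last equation is the heat equation, and $-g_\alpha$ and $-f$ form the new columns of $B^\alpha$ and $C$. So we may assume that $g=f=0$.

Next we add a variable, as in Agmon's well-known device. If $\cP u=0$, then $v=e^yu$ satisfies
\[
-v_t+D_\alpha(A^{\alpha\beta}D_\beta v+B^\alpha D_yv)+\lambda D_y^2v+\hat B^\alpha D_\alpha v+(C-\lambda)D_yv=0 .
\]
For large $\lambda=\lambda(\nu,K)$ this system is strongly parabolic. It satisfies the hypotheses of the theorem, with $y$ counted among the variables $x'$. We may therefore also assume that $B=C=0$.

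\subsection{The iteration}
Fix $z_0\in Q_{3/4}$. Let $r_i=\theta^ir_0$ and $Q^i=Q_{r_i}(z_0)$, where the small constants $\theta$ and $r_0$ are chosen below. Let $\eta_i=\eta(Q^i)\ge r_i$ be given by Lemma \ref{geom}. We take $r_0$ so small that $\eta_i\le1$.

Let $\bar A_i$ be the laminate with slope $b(Q^i)$ whose value in $\Omega_j$ is the average of $A$ over $\cQ_j\cap Q^i$. If that set is empty, use any admissible constant. By \eqref{slabs},
\begin{equation}\label{AAbar}
\fint_{Q^i}|A-\bar A_i|\le N\eta_i .
\end{equation}
We construct $\bar A_i$-affine functions $P_i$, starting with $P_0=0$. Write
\[
\xi_i=\xi(P_i),\qquad E_i=r_i^{-1}\fint_{Q^i}|u-P_i| .
\]

Let $w=u-P_i$. Then $\cP w=\Div((\bar A_i-A)DP_i)-\hat B^\alpha D_\alpha P_i$. By \eqref{cacc} and \eqref{AAbar},
\[
\Big(\fint_{\frac12Q^i}|Dw|^2\Big)^{1/2}\le NE_i+N\eta_i^{1/2}|\xi_i|.
\]
For the laminate operator we have $\bar\cP_iw=\Div F+G$, with $F=(\bar A_i-A)Du$ and $G=-\hat B^\alpha D_\alpha u$. Writing $Du=DP_i+Dw$ and using the Cauchy--Schwarz inequality, we get
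\[
\fint_{\frac12Q^i}\big(|F|+r_i|G|\big)\le N\cE_i,\qquad\text{where }\cE_i:=\eta_i^{1/2}E_i+\eta_i|\xi_i| .
\]
By Lemmas \ref{dual} and \ref{lam}(a),(c), there is an $\bar A_i$-affine $p$ with $|\xi(p)|\le N(E_i+\cE_i)$ and
\[
r_{i+1}^{-1}\fint_{Q^{i+1}}|u-P_i-p|\le N\theta E_i+N_\theta\cE_i .
\]
Let $P_{i+1}$ be the $\bar A_{i+1}$-affine function with $\xi_{i+1}=\xi_i+\xi(p)$ and with the same mean over $Q^{i+1}$ as $P_i+p$. By \eqref{T}, \eqref{summable}, \eqref{AAbar} and the Poincar\'e inequality in $x$,
\[
r_{i+1}^{-1}\fint_{Q^{i+1}}|P_i+p-P_{i+1}|\le N_\theta(\eta_i+\eta_{i+1})|\xi_{i+1}| .
\]
Choosing first $\theta$ and then $r_0$ small, we arrive at
\[
E_{i+1}\le\tfrac12E_i+N(\eta_i+\eta_{i+1})|\xi_i|,\qquad|\xi_{i+1}|\le|\xi_i|+NE_i+N\eta_i|\xi_i| .
\]
Put $M_I=\max_{i\le I}|\xi_i|$. Summing and using \eqref{summable}, we obtain
\[
\sum_{i\le I}E_i\le2E_0+N\eps(r_0)M_I,\qquad M_I\le NE_0+N\eps(r_0)M_I .
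\]
After decreasing $r_0$, it follows that $E_i+|\xi_i|\le NE_0$ for all $i$. Thus
\[
\fint_{Q^i}|u-P_i(x_0)|\le Nr_i\|u\|_{L_1(Q_1)},
\]
and Campanato's criterion completes the proof. \qed

\begin{remark}\label{remL}
The hypotheses of Theorem \ref{thmL} are preserved by time reversal and by rescaling a cylinder $Q\subset Q_1$ to unit size. Hence $\cP$ has property (L) in every $Q\subset Q_1$. In $\cP^*$ the roles of $B$ and $\hat B$ are exchanged, so $\cP^*$ also has property (L) if $[\hat B]^{\rm pw}_\omega\le K$.
\end{remark}

\section{Proof of Theorem \ref{thmS}}\label{sec5}

\subsection{Simplified problem}
If $k=0$, put $\kappa=0$ and $\omega_0=\omega$. If $k\ge1$, put $\kappa=(1-\gamma)/2$ and $\omega_0(r)=r^\kappa$. In both cases $\omega_0$ is a Dini modulus and $r^\kappa\omega(r)\le\omega_0(r)$. By Lemma \ref{camp}(d), Theorem \ref{thmL} and Lemma \ref{geom} apply with $\omega_0$. From now on, $\eps(r)$, $\ell_j$ and $\Omega_j$ refer to $\omega_0$.

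The radii $1$ and $1/2$ play no special role in the proofs, so we may shrink the cylinder. This allows us to assume that $\hat B=0$ when $k\le1$. Indeed, if $k=0$, then $\hat B^\alpha D_\alpha u$ is bounded by Theorem \ref{thmL}, and we add it to the data $f$. If $k=1$, we first apply the case $k=0$ with the modulus $r^\gamma$. Then $\hat B_j^\alpha D_\alpha u_j\in\cC^{0,\omega}$, and this term can again be added to the data. If $k\ge2$, then $\hat B_j\in\cC^{0,\omega_0}$.

As in Section \ref{simple}, we next pass to $(u,1)$. So we may assume that $\cP u=0$ and $\|u\|_{L_1(Q_1)}\le1$. By Remark \ref{remL}, both $\cP$ and $\cP^*$ have property (L) in every $Q\subset Q_1$.

In the rest of this section, $Q=Q_r(z_0)\subset Q_1$, $r\le1/4$, and
\[
\rho=\rho(r):=r^{k+1}\omega(r).
\]

\subsection{Auxiliary lemmas}
A \emph{family} on $Q$ is a tuple $\PP=(P_j)_{j_-\le j\le j_+}$ of $\bR^n$-valued polynomials in $\bP_{k+1}$, one for each active subdomain. It restricts to a family on any subcylinder. Set
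\[
\PP^\sharp=\sum_jP_j1_{\cQ_j},\qquad|\PP|_Q=\max_j|P_j|_Q,
\]
\[
\|\PP\|_Q=\max_j\big(|P_j|_Q+|DP_j|_Q+r^\kappa|P_j|_{Q_1}\big).
\]
The last norm does not increase when $Q$ shrinks. Since $\kappa\le k$, \eqref{poly} gives
\begin{equation}\label{norms}
\|\PP\|_Q\le Nr^{\kappa-k-1}|\PP|_Q,\qquad\text{hence}\qquad\rho\|\PP\|_Q\le N\omega_0(r)|\PP|_Q .
\end{equation}

Let $A_{j,Q}=(A_j)_Q$, and likewise for $B,\hat B,C$. Let $H_j=(h_j)_Q\in\bP'_{k+1}$. By Lemma \ref{camp} and \eqref{poly}, the polynomial coefficients are bounded by $N$ on $Q$, and for each active interface,
\begin{equation}\label{H}
|H_j-h_j|_Q\le N\rho,\qquad|H_j-x_0^d|_Q\le Nr,\qquad|DH_j|_Q\le N .
\end{equation}
For active subdomains and interfaces, define
\begin{align*}
\Phi_j^\alpha&=A_{j,Q}^{\alpha\beta}D_\beta P_j+B^\alpha_{j,Q}P_j,\\
R_j&=-\partial_tP_j+\Div\Phi_j+\hat B^\alpha_{j,Q}D_\alpha P_j+C_{j,Q}P_j,\\
S_j(z')&=(P_j-P_{j-1})(z',H_j(z')),\\
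T_j(z')&=(-D_{x'}H_j(z'),1)\cdot(\Phi_j-\Phi_{j-1})(z',H_j(z')).
\end{align*}
These are polynomials of degree bounded in terms of $k$. The \emph{defect} of $\PP$ is the array
\[
\cD_Q\PP=(r^2R_j,\ S_j,\ rT_j)_j .
\]
It is linear in $\PP$, and $|\cD_Q\PP|_Q$ denotes the largest supremum norm of its entries.

Let $\mathcal Y$ be the space of arrays whose three kinds of entries lie in $\bP_{k-1}$, $\bP'_{k+1}$ and $\bP'_k$, respectively. Let $\Pi$ be the projection onto $\mathcal Y$ given by Taylor expansion at $z_0$. By \eqref{poly}, $\Pi$ is bounded in the norm $|\cdot|_Q$.

Put $\bar A_j=\fint_QA_j$. Define the flat defect $\bar\cD_Q$ in the same way as $\cD_Q$, with $\bar A_j$ and $\ell_j$ in place of $A_{j,Q}$ and $H_j$, and with no lower order terms. It takes values in $\mathcal Y$.

\begin{lemma}\label{defect}
For every family $\PP$ on $Q$:
\begin{enumerate}
\item[(a)] if $\tilde Q\subset Q$ has radius at least $\theta r$, then $|\cD_{\tilde Q}\PP|_{\tilde Q}\le|\cD_Q\PP|_Q+N_\theta\rho\|\PP\|_Q$;
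\item[(b)] $|(1-\Pi)\cD_Q\PP|_Q\le N\rho\|\PP\|_Q$;
\item[(c)] $|\cD_Q\PP-\bar\cD_Q\PP|_Q\le N\eps(r)|\PP|_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\|\PP\|_Q$. By \eqref{H} and \eqref{poly}, all polynomials are evaluated in a fixed dilate of $Q$, where
\[
|P_j|+|DP_j|+|\Phi_j|+r|D\Phi_j|\le NM .
\]

(a) By Lemma \ref{camp}(a), replacing $Q$ with $\tilde Q$ changes $A_{j,Q}$, $B_{j,Q}$ and $DH_j$ by at most $N_\theta\rho/r$. It changes $\hat B_{j,Q}$ and $C_{j,Q}$ by at most $N_\theta\rho/r^2$, and $H_j$ by at most $N_\theta\rho$. So $\Phi_j$ changes by at most $N_\theta\rho M/r$, and each of $r^2R_j$, $S_j$, $rT_j$ changes by at most $N_\theta\rho M$.

(b) The Taylor coefficients of $P_j$ at $z_0$ are bounded by $Nr^{-\kappa}M$. By Lemma \ref{camp}(c), those of $R_j,S_j,T_j$ are bounded by $Nr^{-\kappa}\log^{N}(2/r)M$. The monomials discarded by $\Pi$ have degree at least $k$, $k+2$ and $k+1$, respectively. The left-hand side of (b) is therefore at most
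\[
Nr^{k+2-\kappa}\log^{N}(2/r)M\le Nr^{k+1+\gamma}M\le N\rho M.
\]

(c) By \eqref{poly}, \eqref{planes} and \eqref{H},
\[
|A_{j,Q}-\bar A_j|_Q\le N\omega_0(r),\qquad r^{-1}|H_j-\ell_j|_Q+|DH_j-D\ell_j|_Q\le N\eps(r).
\]
Insert these bounds into the definitions and use $r^{|\sigma|}|\partial^\sigma P_j|_Q\le N|\PP|_Q$. The lower order terms contribute at most $Nr|\PP|_Q$.
\end{proof}

The next lemma is the reason why thin subdomains cause no trouble. A polynomial is controlled by its neighbour through a Cauchy problem, regardless of the size of its own subdomain.

\begin{lemma}\label{cauchy}
\begin{enumerate}
\item[(a)] For each $Y\in\mathcal Y$ there is a family $\PP$ with $\bar\cD_Q\PP=Y$ and $|\PP|_Q\le N|Y|_Q$.
\item[(b)] There is $\bar r>0$, with the same dependence as $N$, such that if $r\le\bar r$, then every family satisfies
\[
|\PP|_Q\le N\Big(\fint_Q|\PP^\sharp|+|\cD_Q\PP|_Q\Big).
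\]
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale to $Q=Q_1$. Let $a$ be a constant tensor satisfying \eqref{ell}, and let $x^d=\ell(x')$ be a plane with normal $\mathbf n=(-D\ell,1)$. We claim that
\[
P\mapsto\big(-P_t+\Div(aDP),\ P|_{x^d=\ell},\ \mathbf n\cdot aDP|_{x^d=\ell}\big)
\]
is a bijection from $\bP_{k+1}$ onto $\bP_{k-1}\times\bP'_{k+1}\times\bP'_k$. After an affine change of variables, we may take $\ell=0$. Write $P=\sum_ip_i(z')(x^d)^i$ with $p_i\in\bP'_{k+1-i}$. Since $a^{dd}$ is invertible, the last two components determine $p_0$ and $p_1$, and the first determines $p_2,p_3,\dots$ in turn. This proves the claim. The inverse is uniformly bounded, because $a$ and $\ell$ range over a compact set.

For (a), choose $P_{j_-}$ with the prescribed bulk term and zero Cauchy data on $\{x^d=0\}$. Then solve for $P_{j_-+1},\dots,P_{j_+}$ successively.

Passing across the planes in either direction, the claim also gives
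\[
|\PP|_Q\le N\big(\min_j|P_j|_Q+|\bar\cD_Q\PP|_Q\big).
\]
Some subdomain fills at least the fraction $1/(m+1)$ of $Q$. By \eqref{poly}, it follows that $\min_j|P_j|_Q\le N\fint_Q|\PP^\sharp|$. Now (b) follows from Lemma \ref{defect}(c) once $\eps(r)$ is small.
\end{proof}

A family with a small defect is close to an approximate solution.

\begin{lemma}\label{glue}
For every family $\PP$ on $Q$ there are a Lipschitz function $\hat P$ and bounded functions $F,G$ such that $\cP\hat P=\Div F+G$ in $Q$ and
\[
\fint_Q\big(|\hat P-\PP^\sharp|+r|F|+r^2|G|\big)\le N\big(|\cD_Q\PP|_Q+\rho\|\PP\|_Q\big).
\]
\end{lemma}

\begin{proof}
Let $M=\|\PP\|_Q$, and let $\chi_j$ be the indicator function of $\{x^d>H_j(z')\}$. Sums below run over the active interfaces. For a tuple $(X_j)$, put
\[
\langle X\rangle=X_{j_-}+\sum_j(X_j-X_{j-1})\chi_j .
\]
This makes sense even if the graphs of the $H_j$ cross. Let $Z\subset Q$ be the set where $\chi_j\ne1_{\{x^d>h_j\}}$ for some active $j$. Then $\langle X\rangle=X_j$ a.e.\ in $(\cQ_j\cap Q)\setminus Z$. By \eqref{H}, $|Z|\le N(\rho/r)|Q|$. Define
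\[
\hat P=\langle P\rangle-\sum_jS_j\chi_j .
\]
Since $P_j-P_{j-1}-S_j$ vanishes on $\{x^d=H_j\}$, the function $\hat P$ is Lipschitz, with
\[
D\hat P=\langle DP\rangle-\sum_jDS_j\chi_j,\qquad\partial_t\hat P=\langle\partial_tP\rangle-\sum_j\partial_tS_j\chi_j .
\]
We have $|P_j-P_{j-1}|_Q\le|S_j|_Q+NrM$. With the bound on $|Z|$, this gives the estimate of $\hat P-\PP^\sharp$.

In the sense of distributions,
\[
\Div\langle\Phi\rangle=\langle\Div\Phi\rangle+\sum_jD_d(T_j\chi_j).
\]
Let $\Theta_j=\hat B^\alpha_{j,Q}D_\alpha P_j+C_{j,Q}P_j$. Then $\cP\hat P=\Div F+G$, where
\begin{align*}
F&=\big(AD\hat P+B\hat P-\langle\Phi\rangle\big)+e_d\sum_jT_j\chi_j,\\
G&=\big(\hat B^\alpha D_\alpha\hat P+C\hat P-\langle\Theta\rangle\big)+\langle R\rangle+\sum_j\partial_tS_j\chi_j .
\end{align*}
By \eqref{poly}, all terms containing $R_j$, $S_j$ or $T_j$ contribute at most $N|\cD_Q\PP|_Q$ to $r|F|+r^2|G|$. The remaining terms in the parentheses are bounded by $NM$ on $Z$. In $\cQ_j\setminus Z$ they equal
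\[
(A_j-A_{j,Q})DP_j+(B_j-B_{j,Q})P_j\quad\text{and}\quad(\hat B_j-\hat B_{j,Q})DP_j+(C_j-C_{j,Q})P_j .
\]
So their mean values over $Q$ are at most $N\rho M/r$ and $N\rho M/r^2$, respectively.
\end{proof}

\subsection{Decay of the excess}
Define
\[
\Psi(Q,\PP)=\fint_Q|u-\PP^\sharp|+|\cD_Q\PP|_Q .
\]

\begin{lemma}\label{step}
Let $\PP$ be a family on $Q$, and write $\Psi=\Psi(Q,\PP)$ and $M=\|\PP\|_Q$. There is a family $\PP^+$ on $Q$ such that $|\PP^+-\PP|_Q\le N(\Psi+\rho M)$ and, for $\theta\le\theta_0/4$,
\[
\Psi(\theta Q,\PP^+)\le\big(N\theta^{k+2}+N_\theta\eps(r)\big)\Psi+N_\theta\rho M .
\]
\end{lemma}

\begin{proof}
Put $\cE=\eps(r)\Psi+\rho M$. Since $\eps(r)\le N$, we have $\eps(r)(\Psi+\cE)\le N\cE$.

\textbf{Step 1. Correcting the defect.} By Lemma \ref{cauchy}(a), choose $\PP'$ with $\bar\cD_Q\PP'=-\Pi\cD_Q\PP$ and $|\PP'|_Q\le N\Psi$. Let $\PP^1=\PP+\PP'$. Then
\[
\cD_Q\PP^1=(1-\Pi)\cD_Q\PP+(\cD_Q-\bar\cD_Q)\PP'.
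\]
Lemma \ref{defect}(b),(c) and \eqref{norms} give
\begin{equation}\label{P1}
|\cD_Q\PP^1|_Q+\rho\|\PP^1\|_Q\le N\cE .
\end{equation}

\textbf{Step 2. Comparison with a solution of the same system.} Apply Lemma \ref{glue} to $\PP^1$, and then Lemma \ref{dual} to $u-\hat P$ with the operator $\cP$ itself. We obtain $w$ with $\cP w=0$ in $\frac12Q$ and
\begin{equation}\label{w}
\fint_{\frac12Q}|u-(\PP^1)^\sharp-w|\le N\cE .
\end{equation}
In particular $\fint_{\frac12Q}|w|\le N(\Psi+\cE)$. By property (L),
\[
|w|_{\frac14Q}+r|Dw|_{\frac14Q}\le N(\Psi+\cE).
\]

\textbf{Step 3. Comparison with a laminate.} Let $\bar A=\bar A_j$ in $\Omega_j$. By \eqref{slabs}, $\fint_Q|A-\bar A|\le N\eps(r)$. We have
\[
\bar\cP w=\Div\big((\bar A-A)Dw-Bw\big)-\hat B^\alpha D_\alpha w-Cw .
\]
Lemmas \ref{dual} and \ref{lam}(c) give $\bar w$ with $\bar\cP\bar w=0$ in $\frac14Q$ and
\begin{equation}\label{wbar}
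\fint_{\frac14Q}|w-\bar w|\le N\eps(r)(\Psi+\cE)\le N\cE .
\end{equation}
By Lemma \ref{lam}(b), there is a family $\PP''$ with $\bar\cD_Q\PP''=0$ and $|\PP''|_Q\le N(\Psi+\cE)$, such that $p=\sum_jP_j''1_{\Omega_j}$ satisfies
\begin{equation}\label{p}
|\bar w-p|_{\theta Q}\le N\theta^{k+2}(\Psi+\cE).
\end{equation}
By \eqref{slabs}, Lemma \ref{defect}(c) and \eqref{norms},
\begin{equation}\label{P2}
\fint_Q|p-(\PP'')^\sharp|+|\cD_Q\PP''|_Q+\rho\|\PP''\|_Q\le N\eps(r)|\PP''|_Q\le N\cE .
\end{equation}

\textbf{Step 4. Conclusion.} Take $\PP^+=\PP^1+\PP''$. By \eqref{w}--\eqref{P2},
\[
\fint_{\theta Q}|u-(\PP^+)^\sharp|\le N\theta^{k+2}\Psi+N_\theta\cE .
\]
By \eqref{P1}, \eqref{P2} and Lemma \ref{defect}(a), $|\cD_{\theta Q}\PP^+|_{\theta Q}\le N_\theta\cE$. The lemma follows.
\end{proof}

\begin{prop}\label{approx}
There is $r_0\in(0,\bar r]$, with the same dependence as $N$, such that every $Q=Q_r(z_0)$ with $z_0\in\overline{Q_{1/2}}$ and $r\le r_0$ carries a family $\PP^Q$ with
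\begin{equation}\label{good}
\Psi(Q,\PP^Q)\le N\rho(r),\qquad\|\PP^Q\|_Q\le N .
\end{equation}
If $\tilde Q\subset Q$ is another such cylinder, of radius at least $r/4$, then
\begin{equation}\label{compat}
|\PP^Q-\PP^{\tilde Q}|_{\tilde Q}\le N\rho(r).
\end{equation}
\end{prop}

\begin{proof}
Fix first $\theta$ and then $r_0$ so that, in Lemma \ref{step},
\[
N\theta^{k+2}+N_\theta\eps(r_0)\le\tfrac12\theta^{k+1+\gamma}.
\]
Let $r_i=\theta^ir_0$, $Q^i=Q_{r_i}(z_0)$, $\PP_0=0$ and $\PP_{i+1}=\PP_i^+$. Put
\[
X_i=\Psi(Q^i,\PP_i)/\rho(r_i),\qquad M_i=\|\PP_i\|_{Q^i}.
\]
Since $\rho(r_{i+1})\ge\theta^{k+1+\gamma}\rho(r_i)$, Lemma \ref{step} and \eqref{norms} give
\[
X_{i+1}\le\tfrac12X_i+N_1M_i,\qquad M_{i+1}\le M_i+N\omega_0(r_i)(X_i+M_i),
\]
for some constant $N_1\ge1$. Hence $Y_i=\max\{X_i,2N_1M_i\}$ satisfies
\[
Y_{i+1}\le(1+N\omega_0(r_i))Y_i .
\]
As $Y_0\le N$ and $\omega_0$ is Dini, we get $Y_i\le N$ for all $i$. For $r_{i+1}<r\le r_i$, take $\PP^Q=\PP_i$ and use Lemma \ref{defect}(a). This proves \eqref{good}.

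By \eqref{good} and Lemma \ref{defect}(a), the family $\PP=\PP^Q-\PP^{\tilde Q}$ satisfies
\[
\fint_{\tilde Q}|\PP^\sharp|+|\cD_{\tilde Q}\PP|_{\tilde Q}\le N\rho(r).
\]
Lemma \ref{cauchy}(b) now gives \eqref{compat}.
\end{proof}

\subsection{Completion of the proof}
It remains to patch the polynomials together, in the manner of Whitney's extension theorem. Fix $j$, let $E=\overline{\cQ_j\cap Q_{1/2}}$, and let $s_l=2^{-l-1}r_0$ for $l\ge0$. For each $l$, choose cylinders $Q^{l,i}$ of radius $s_l$, centered in $E$ and with bounded overlap, and functions $0\le\zeta_{l,i}\in C_0^\infty(Q^{l,i})$ such that
\[
\sum_i\zeta_{l,i}=1\ \text{ on }E,\qquad|\partial^\sigma\zeta_{l,i}|\le N_\sigma s_l^{-|\sigma|}.
\]
The subdomain $\cQ_j$ is active in $Q^{l,i}$. Let $p_{l,i}$ be the $j$th polynomial of $\PP^{Q^{l,i}}$, and define
\[
v_0=\sum_i\zeta_{0,i}p_{0,i},\qquad v_l=\sum_{i,i'}\zeta_{l,i}\zeta_{l-1,i'}(p_{l,i}-p_{l-1,i'})\quad(l\ge1).
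\]
If $Q^{l,i}$ meets $Q^{l-1,i'}$, then both lie in $2Q^{l-1,i'}$. So \eqref{good}, \eqref{compat} and \eqref{poly} give
\[
|\partial^\sigma v_l|\le N_\sigma s_l^{-|\sigma|}\rho(s_l),\qquad l\ge0 .
\]
Set $u_j=\sum_lv_l$. On $E$, the partial sums telescope to $\sum_i\zeta_{l,i}p_{l,i}$. These converge to $u$ at each point of $\cQ_j\cap Q_{1/2}$, by \eqref{good}, \eqref{poly} and the continuity of $u$.

Finally, let $Q$ be any cylinder of radius $r\le1$. The terms $v_l$ with $s_l\le r$ sum to at most $N\rho(r)$. If $s_l>r$, then on $Q$ the function $v_l$ differs from its Taylor polynomial in $\bP_{k+1}$ by at most
\[
N(r/s_l)^{k+2}\rho(s_l)\le N(r/s_l)^{1-\gamma}\rho(r).
\]
These errors also sum to at most $N\rho(r)$. Hence $\|u_j\|_{k+1,\omega}\le N$, and Theorem \ref{thmS} is proved. \qed

\section{Sharpness of the results}\label{sec6}

All examples in this section concern the scalar equation $u_t=\Div(aDu)$ with piecewise constant $a$. The first shows that the solution is in general no smoother than the interface, in space or in time.

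\begin{prop}
Let $0<\mu<\mu'<1$. Suppose that $h\in C^{k+1+\mu}$, $h(0)=0$, and $h$ is not of class $C^{k+1+\mu'}$ in any neighbourhood of the origin. Let $a=1$ below and $a=2$ above the graph of $\tau h$. For small $\tau>0$ there is a solution for which $u_0$ and $u_1$ cannot both be chosen in $C^{k+1+\mu'}$.
\end{prop}

\begin{proof}
Let $u$ be the solution in $Q_1$ with initial and lateral values $p=\min\{x^d,x^d/2\}$. As $\tau\to0$, we have $u\to p$ in $L_2$. By Corollary \ref{corH} and the Arzel\`a--Ascoli theorem, $D_d(u_0-u_1)(0)\to1/2$. This derivative does not depend on the choice of the extensions.

Fix a small $\tau$ and suppose that $W=u_0-u_1\in C^{k+1+\mu'}$. Near the origin, $W$ vanishes on the interface and $D_dW\ge1/4$. At each nearby point $z_0$ of the interface, the Taylor polynomial of $W$ in $\bP_{k+1}$ vanishes on a smooth graph, with uniform bounds. This graph differs from $\tau h$ by $O(|z'-z_0'|_p^{k+1+\mu'})$. Thus $h$ is of class $C^{k+1+\mu'}$ near the origin, a contradiction.
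\end{proof}

The second example shows that the Dini condition in Theorem \ref{thmL} cannot be weakened, even for a flat interface that moves rigidly.

\begin{prop}
Let $\omega$ be a modulus that is not Dini. There is a function $h=h(t)$ satisfying \eqref{flat} such that, with $a=1$ for $x^d<h(t)$ and $a=2$ for $x^d>h(t)$, some weak solution in $Q_1$ has a gradient that is unbounded near the origin.
\end{prop}

\begin{proof}
All functions depend only on $t$ and $x=x^d$. Choose a smooth function $\tilde\omega$ on $(0,\infty)$ with $0\le\tilde\omega\le\omega$ on $(0,1)$, $\tilde\omega\ge\omega/2$ on $(0,1/4)$, and $\tilde\omega=0$ on $(1/2,\infty)$. Put
\[
h(t)=\frac14\int_0^{|t|}\tilde\omega(\sqrt s)\,s^{-1/2}\,ds\quad\text{for }t<0,\qquad h(t)=0\quad\text{for }t\ge0.
\]
Since $\omega(r)/r$ is nonincreasing, $|h(t)-h(s)|\le\frac12|t-s|^{1/2}\omega(|t-s|^{1/2})$ for $|t-s|\le1$. This gives \eqref{flat}. Moreover, $h'\le0$, $h$ is constant for $t\le-1/4$, and $h(t)\ge c|t|^{1/2}\omega(|t|^{1/2})$ for small $t<0$.

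Let $u$ solve the equation in $(-1,1)^2$, with $U:=au_x=1$ at $t=-1$ and at $x=\pm1$. Then $U=1$ for $t\le-1/4$. For $t<0$, Theorem \ref{thmS} shows that $u$ is piecewise smooth. The function $U$ is continuous, and $U_t=aU_{xx}$ on each side of the interface. Differentiating the continuity condition for $u$ along the interface and using $u_t=U_x$, we get
\[
U_x(t,h(t)+)-U_x(t,h(t)-)=h'(t)U/2 .
\]
We claim that $U\ge1$ for $t<0$. Otherwise there is a first time at which $\min_xU$ reaches a given value in $(0,1)$. By the strong maximum principle, this minimum is attained only on the interface. Hopf's lemma then makes the left-hand side above positive, whereas the right-hand side is not. This proves the claim.

Let $a_0=1$ for $x<0$ and $a_0=2$ for $x>0$. For $t<0$, put
\[
\psi(t,x)=a_0^{-1}x\,|t|^{-3/2}e^{-x^2/(4a_0|t|)} .
\]
Then $\psi_t+(a_0\psi_x)_x=0$ weakly, $\int\psi\,dx=0$, and $\int|x\psi|\,dx\le N$. Let $\zeta(x)$ be a cut-off function with small support and equal to $1$ near $0$. Put $I(t)=\int u\psi\zeta\,dx$. If $u_x$ were bounded near the origin, then $I(t)$ would stay bounded as $t\uparrow0$. On the other hand, for small $t<0$,
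\[
I'(t)=\int_0^{h(t)}u_x\psi_x\,dx+\int(a_0u\psi_x-au_x\psi)\zeta'\,dx .
\]
The last term is integrable up to $t=0$. For $0<x<h(t)\le\frac12|t|^{1/2}$ we have $u_x=U\ge1$ and $\psi_x\ge c|t|^{-3/2}$. So the first term is at least $c\,\omega(|t|^{1/2})/|t|$, which is not integrable. Thus $I(t)\to\infty$, a contradiction.
\end{proof}

The last example shows that the constants must depend on $m$.

\begin{prop}
Let $d=2$ and $k\ge0$. There are coefficients $a_\delta(x)\in\{1,3\}$ whose interfaces are disjoint graphs bounded in $C^{k+2}$ uniformly in $\delta$, and stationary solutions $u^\delta$ bounded in $W^1_2(B_1)$, such that $\|Du^\delta\|_{L_\infty(B_{1/2})}\to\infty$ as $\delta\to0$.
\end{prop}

\begin{proof}
We approximate Kellogg's checkerboard \cite{Ke}. Let $a_0=3$ where $x^1x^2>0$ and $a_0=1$ elsewhere. In polar coordinates, $u^0=|x|^{2/3}\Theta(\varphi)$ solves $\Div(a_0Du^0)=0$, where $\Theta(\varphi+\pi)=-\Theta(\varphi)$ and
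\[
\Theta=\cos\tfrac23\big(\varphi-\tfrac\pi4\big)\ \text{ on }[0,\tfrac\pi2],\qquad
\Theta=\sqrt3\sin\tfrac23\big(\tfrac{3\pi}4-\varphi\big)\ \text{ on }[\tfrac\pi2,\pi].
\]
Let $\tau=\delta^{k+2}$. Split each strip $i\tau<x^2<(i+1)\tau$ that meets $B_1$ by the curve
\[
x^2=i\tau+\tfrac\tau2\big(1+\tanh(x^1/\delta)\big).
\]
For $i\ge0$, put $a_\delta=3$ below the curve and $a_\delta=1$ above it. For $i<0$, exchange these values. All interfaces are uniformly bounded in $C^{k+2}$, and $a_\delta\to a_0$ in measure in $B_1$. By the energy estimate, the solutions $u^\delta$ with boundary values $u^0$ converge to $u^0$ in $W_2^1(B_1)$. Since $u^0$ is not Lipschitz, the claim follows.
\end{proof}

\section{Application: transmission and boundary value problems}\label{sec7}

Transmission problems with $C^{1,\mu}$ interfaces were studied in \cite{CSS} and in \cite[Section 7]{DX2}. In the latter, the interfaces are stationary, and the exponent is at most $\mu/(1+\mu)$ when there are several of them. We remove both restrictions and allow the interfaces to touch the outer boundary.

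Let $\mathsf s_j$ be the measure $d\mathcal H^{d-1}\,dt$ on $\Gamma_j$. Prescribing a jump $\psi_j(z')$ of the conormal flux across $\Gamma_j$ amounts to the equation
\begin{equation}\label{trans}
\cP u=\Div g+f+\sum_{j=1}^m\psi_j\,\mathsf s_j .
\end{equation}

\begin{theorem}
Assume the hypotheses of Corollary \ref{corH}, and let $\psi_j\in C^{k+\mu}$.
\begin{enumerate}
\item[(a)] Weak solutions of \eqref{trans} in $Q_1$ satisfy \eqref{holder}, with $N\sum_j|\psi_j|_{k+\mu}$ added to the right-hand side.
\item[(b)] Let $\varphi=\varphi(x')$ satisfy $|\varphi|_{k+1+\mu}\le K$ and $\varphi\le h_1$. The same conclusion holds, with all sets intersected with $\{x^d>\varphi\}$, for weak solutions of \eqref{trans} in $Q_1\cap\{x^d>\varphi\}$ with zero Dirichlet or zero conormal data on $\{x^d=\varphi\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We write the surface terms as divergences, a device also used in \cite{DX3}:
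\[
\psi_j\,\mathsf s_j=D_d\Big(\psi_j\sqrt{1+|D_{x'}h_j|^2}\;1_{\{x^d>h_j\}}\Big).
\]
The expression in parentheses is piecewise $C^{k+\mu}$. We add it to $g_d$ and apply Corollary \ref{corH}.

(b) By the same identity, we may assume that $\psi_j=0$. The change of variables $x^d\mapsto x^d-\varphi(x')$ preserves the hypotheses, so we may also assume that $\varphi=0$ and work in small cylinders.

Extend $u$ across $\{x^d=0\}$, oddly in the Dirichlet case and evenly in the conormal case. Extend $A^{\alpha\beta}$, $B^\alpha$, $\hat B^\alpha$ and $C$ by reflection, with one change of sign for each index equal to $d$. Give $f$ and $g_\alpha$, $\alpha<d$, the parity of $u$, and give $g_d$ the opposite parity. The extension is a weak solution of a system of the form \eqref{sys}, with the $2m+1$ interfaces
\[
-h_m\le\dots\le-h_1\le0\le h_1\le\dots\le h_m .
\]
Corollary \ref{corH} applies, since it allows interfaces to touch. A partition of unity completes the proof.
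\end{proof}

\begin{thebibliography}{99}

\bibitem{Caf} L.~A. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}, Ann. of Math. 130 (1989), 189--213.

\bibitem{CSS} L.~A. Caffarelli, M. Soria-Carro, and P.~R. Stinga, \emph{Regularity for $C^{1,\alpha}$ interface transmission problems}, Arch. Ration. Mech. Anal. 240 (2021), 265--294.

\bibitem{Ca} S. Campanato, \emph{Equazioni paraboliche del secondo ordine e spazi $\mathcal L^{2,\theta}(\Omega,\delta)$}, Ann. Mat. Pura Appl. 73 (1966), 55--102.

\bibitem{CKVC} M. Chipot, D. Kinderlehrer, and G. Vergara-Caffarelli, \emph{Smoothness of linear laminates}, Arch. Ration. Mech. Anal. 96 (1986), 81--96.

\bibitem{D} H. Dong, \emph{Gradient estimates for parabolic and elliptic systems from linear laminates}, Arch. Ration. Mech. Anal. 205 (2012), 119--149.

\bibitem{DK} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations 42 (2017), 417--435.

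\bibitem{DLX} H. Dong, H. Li, and L. Xu, \emph{Higher order parabolic systems with piecewise DMO and H\"older continuous coefficients}, arXiv:2407.17733.

\bibitem{DX1} H. Dong and L. Xu, \emph{Gradient estimates for divergence form elliptic systems arising from composite material}, SIAM J. Math. Anal. 51 (2019), 2444--2478.

\bibitem{DX2} H. Dong and L. Xu, \emph{Gradient estimates for divergence form parabolic systems}, arXiv:2005.08157.

\bibitem{DX3} H. Dong and L. Xu, \emph{Higher regularity for solutions to equations arising from composite materials}, arXiv:2206.06321.

\bibitem{Ke} R.~B. Kellogg, \emph{On the Poisson equation with intersecting interfaces}, Applicable Anal. 4 (1974/75), 101--129.

\bibitem{Kim} Y. Kim, \emph{Piecewise smoothness for linear elliptic systems with piecewise smooth coefficients}, arXiv:2206.07884.

\bibitem{LL} H. Li and Y.~Y. Li, \emph{Gradient estimates for parabolic systems from composite material}, arXiv:1105.1437.

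\bibitem{LN} Y.~Y. Li and L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{LV} Y.~Y. Li and M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{XB} J. Xiong and J. Bao, \emph{Sharp regularity for elliptic systems associated with transmission problems}, Potential Anal. 39 (2013), 169--194.

\end{thebibliography}

\end{document}
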